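\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\uE}{u^E}
\newcommand{\pE}{p^E}
\newcommand{\unuep}{u^{\nu,\ep}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\title[Vanishing viscosity in a porous medium]{A short proof of the vanishing viscosity limit in a planar porous medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacave and Mazzucato proved that a viscous incompressible flow outside a planar lattice of small obstacles is close, in the energy norm, to the Euler flow in the whole plane, provided the obstacles are small enough compared with the viscosity. We give a short and elementary proof. One explicit truncation of the Euler stream function controls both the initial data and the evolution, and it is estimated with the Poincar\'e inequality on a square. We obtain the same rate under a weaker hypothesis, which does not involve the number of obstacles.
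\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this article is the motion of a slightly viscous, incompressible fluid past many small fixed obstacles in the plane. The fluid adheres to the obstacles. We ask when the obstacles and the viscosity can both be ignored, so that the motion is described by the Euler equations in $\R^2$.

Near a fixed wall, the no-slip condition produces a boundary layer, and the inviscid limit is a long-standing problem. The standard approach, due to Kato \cite{Kato}, is to correct the Euler velocity near the wall and then estimate the energy of the difference. Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILN} showed that this approach succeeds for one obstacle whose size $\ep$ is at most a small multiple of the viscosity $\nu$. They truncate the stream function, after normalizing it and the pressure to vanish at a point of the obstacle.

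Lacave and Mazzucato \cite{LM} treated a lattice of obstacles. As no single normalization suits all the obstacles, they truncate the velocity and repair its divergence with the Bogovski\u{\i} operator. Their energy estimate uses bounds on the pressure and a rescaled $L^4$ embedding. Their treatment of the initial data is a separate argument, resting on conformal maps and four kernel estimates from \cite{BLM}. We know of no other proof of their theorem. Later work concerns dimension three. H\"ofer \cite{Hofer} combined Stokes correctors with a Bogovski\u{\i} operator to identify the limit in several regimes, and this was extended in \cite{HH1,HH2}. The one-obstacle method was adapted to variable density in \cite{HS}.

Our proof rests on three observations.
\begin{enumerate}
\item If one truncates the stream function minus its local mean, each obstacle gets its own constant. This gives an explicit divergence-free field $v$ that vanishes on all the obstacles.
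\item The error that $v$ leaves in the Euler equations is supported where the Poincar\'e inequality gains a factor $\ep$. It is therefore enough to bound its terms crudely, one at a time. The pressure is never truncated or normalized.
\item The viscous initial velocity is the tangent divergence-free field closest in $L^2$ to the Euler one. It is thus at least as close as $v(0)$, and needs no analysis of its own.
\end{enumerate}

Several ingredients come from earlier work. The energy scheme, including the absorption of the singular quadratic term by the Poincar\'e inequality, is that of \cite{ILN,LM}. Subtracting a local constant from a stream function is familiar in fluid--structure problems at fixed viscosity: see He and Iftimie \cite{HI} for one body, and Bravin, Feireisl, Roy and Zarnescu \cite{BFRZ} for a related construction with many bodies. The orthogonality behind (3) is used in \cite{BLM,LMas,LM}, where it is applied to a corrector built from conformal maps. Our contribution is to show that one elementary corrector does all the work. We use no lemma from these papers, only the classical theory of the two fluid equations.

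The rest of the introduction fixes the setting and states the theorem. Section~\ref{sec:prelim} constructs $v$, Section~\ref{sec:initial} deals with the initial velocity, and Section~\ref{sec:energy} contains the energy estimate.

The letter $C$ stands for absolute constants. We write $|E|$ for the area of a set $E$, and $\|\cdot\|_p$ for the norm of $L^p(\R^2)$. Functions defined only in the fluid domain are extended by zero.

\subsection{The perforated domain}\label{sec:domain}

Let $\K\subset[-1,1]^2$ be a connected, simply connected compact set with $C^{1,1}$ boundary and with $0$ in its interior. As in \cite{LM}, the parameters satisfy $0<\ep\le d_\ep\le1$ and $0\le\mu\le1$, and the obstacles are the sets $z_{i,j}+\ep\K$, where
\begin{equation}\label{lattice}
\begin{gathered}
z_{i,j}=(\ep,\ep)+2(\ep+d_\ep)(i-1,j-1),\\
1\le i\le n_1:=\Big\lfloor\frac{1+2d_\ep}{2(\ep+d_\ep)}\Big\rfloor,
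\qquad 1\le j\le n_2:=\lfloor n_1^\mu\rfloor .
\end{gathered}
\end{equation}

The proof uses very little of this structure. It applies to any family of closed $C^{1,1}$ Jordan domains $\K_1,\dots,\K_n$ for which there are points $z_k$ and numbers $N\ge1$, $0<\theta\le4$ such that
\begin{equation}\label{geometry}
\begin{gathered}
n\le N,\qquad \K_k\subset z_k+\ep[-1,1]^2,\qquad |\K_k|\ge\theta\ep^2,\\
\text{the squares } Q_k:=z_k+\ep(-2,2)^2 \text{ are pairwise disjoint.}
\end{gathered}
\end{equation}
We set
\[
\Omega^\ep:=\R^2\setminus\bigcup_k\K_k,\qquad S:=\bigcup_kQ_k,
\qquad\text{so that}\quad |S|\le16N\ep^2 .
\]
The lattice \eqref{lattice} satisfies \eqref{geometry} with
\begin{equation}\label{Ntheta}
N=d_\ep^{-(1+\mu)},\qquad\theta=|\K| .
\end{equation}
Indeed, its spacing is at least $4\ep$. Also, $n_1$ is an integer less than $1+1/(2d_\ep)$, which gives $n_1\le1/d_\ep$ both when $d_\ep\le1/2$ and when $1/2<d_\ep\le1$.

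\subsection{Fluid equations and initial data}\label{sec:equations}

Fix $\omega_0\in C_c^\infty(\R^2)$ and put
\[
M:=\|\omega_0\|_{L^1\cap L^\infty}=\|\omega_0\|_1+\|\omega_0\|_\infty,
\qquad
u_0(x):=\frac1{2\pi}\int_{\R^2}\frac{(x-y)^\perp}{|x-y|^2}\,\omega_0(y)\,dy .
\]
Let $\uE$ be the global smooth solution of the Euler equations in $\R^2$,
\begin{equation}\label{Euler}
\pa_t\uE+(\uE\cdot\nabla)\uE+\nabla\pE=0,\qquad\dive\uE=0,\qquad\uE(0)=u_0 .
\end{equation}
The viscous velocity $u=\unuep$ solves the Navier--Stokes equations in $\Omega^\ep$,
\begin{equation}\label{NS}
\begin{gathered}
\pa_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=0,\qquad\dive u=0,\\
u|_{\pa\Omega^\ep}=0,\qquad u(0)=a .
\end{gathered}
\end{equation}
We call the initial velocity $a$ \emph{admissible} if it is divergence free and tangent to $\pa\Omega^\ep$, and $a-u_0\in L^2(\Omega^\ep)$. The main theorem concerns $a=u_0^\ep$, the unique solution (see \cite{Kikuchi}) of
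\begin{equation}\label{u0eps}
\begin{gathered}
\dive u_0^\ep=0\ \text{ and }\ \curl u_0^\ep=\omega_0\ \text{ in }\Omega^\ep,
\qquad u_0^\ep\text{ is tangent to }\pa\Omega^\ep,\\
\oint_{\pa\K_k}u_0^\ep\cdot\tau\,ds=0\ \text{ for all }k,
\qquad\lim_{|x|\to\infty}u_0^\ep(x)=0 .
\end{gathered}
\end{equation}

These flows may have infinite energy, so we specify the class of solutions. Let $H$ be the space of divergence-free fields in $L^2(\Omega^\ep)$ that are tangent to the boundary, and let $V=H\cap H^1_0(\Omega^\ep)$. For admissible $a$, problem \eqref{NS} has a unique global solution such that
\begin{equation}\label{class}
u-u_0\in C([0,T];L^2(\Omega^\ep))\cap L^2(0,T;H^1(\Omega^\ep))
\quad\text{for all }T>0,
\end{equation}
the momentum equation being understood in $V'$. This is the classical two-dimensional theory \cite[Ch.~III, \S3]{Temam}, applied after subtracting a smooth divergence-free field that vanishes near the obstacles and equals $u_0$ far away. It is the solution considered in \cite{LM}, where existence is quoted from \cite{KY}. See \cite[\S\S1, 3, 4]{GM} for the description of the solution of \cite{KY} as a finite-energy perturbation of a fixed vortex.

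\subsection{Main result}

\begin{theorem}\label{th:main}
There is a constant $A>0$, depending only on $\K$, with the following property. Let $\Omega^\ep$ be the exterior of the lattice \eqref{lattice}, let $\omega_0\in C_c^\infty(\R^2)$ be supported in $\Omega^\ep$, and let $\unuep$ solve \eqref{NS} with $a=u_0^\ep$. If
\begin{equation}\label{hyp}
\ep\,\|\omega_0\|_{L^1\cap L^\infty}\le A\nu,
\end{equation}
then for every $T>0$
\begin{equation}\label{rate}
\sup_{0\le t\le T}\|\unuep-\uE\|_{L^2(\Omega^\ep)}\le B_T\,\frac{\sqrt\nu}{d_\ep^{(1+\mu)/2}},
\end{equation}
where $B_T$ depends only on $T$, $\|\omega_0\|_{L^1\cap W^{1,\infty}}$ and $\K$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\renewcommand{\labelenumi}{\roman{enumi})}
\item Theorem~1.1 of \cite{LM} has the same conclusion, under the hypothesis
\[
\frac{\ep}{d_\ep^{(1+\mu)/2}}\le\frac{A\nu}{\|\omega_0\|_{L^1\cap L^\infty}} .
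\]
This implies \eqref{hyp} because $d_\ep\le1$. Hence Theorem~\ref{th:main} contains that result.
\item Let $d_\ep=\ep^\alpha$. Viscosities that satisfy \eqref{hyp} and make the right-hand side of \eqref{rate} tend to zero exist when $\alpha<\frac1{1+\mu}$. The hypothesis of \cite{LM} requires $\alpha<\frac2{3(1+\mu)}$.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{sec:prelim}

From now on we assume only \eqref{geometry}.

\subsection{Basic Poincar\'e estimates}

Write $\langle f\rangle_k$ for the mean of $f$ over $Q_k$. Since $Q_k$ has side $4\ep$, the Poincar\'e--Wirtinger inequality gives
\begin{equation}\label{PW}
\|f-\langle f\rangle_k\|_{L^2(Q_k)}\le2\ep\,\|\nabla f\|_{L^2(Q_k)} .
\end{equation}

\begin{lemma}\label{lem:poincare}
Every $f\in H^1_0(\Omega^\ep)$ satisfies $\|f\|_{L^2(S)}\le C\theta^{-1/2}\ep\,\|\nabla f\|_2$.
\end{lemma}

\begin{proof}
As $f=0$ on $\K_k$, we have $\theta\ep^2|\langle f\rangle_k|^2\le\|f-\langle f\rangle_k\|_{L^2(Q_k)}^2$. Therefore
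\[
\|f\|_{L^2(Q_k)}^2=\|f-\langle f\rangle_k\|_{L^2(Q_k)}^2+16\ep^2|\langle f\rangle_k|^2
\le\Big(1+\frac{16}\theta\Big)4\ep^2\|\nabla f\|_{L^2(Q_k)}^2 .
\]
Sum over $k$ and use $\theta\le4$.
\end{proof}

\subsection{Basic estimates on the Euler equations}\label{sec:Euler}

We need the following standard facts \cite{MB}. The vorticity $\omega=\curl\uE$ is transported, so its $L^p$ norms are conserved. The Biot--Savart law then gives $\|\uE\|_\infty\le M$ and $\|\nabla\uE\|_2=\|\omega\|_2\le M$. Moreover, $-\pa_t\uE$ and $-\nabla\pE$ are the two orthogonal components of $(\uE\cdot\nabla)\uE$ in the Helmholtz decomposition of $L^2(\R^2)$. Thus, at all times,
\begin{equation}\label{Eulerbounds}
\|\uE\|_\infty\le M,\quad\|\nabla\uE\|_2\le M,\quad
\|\pa_t\uE\|_2\le M^2,\quad\|\nabla\pE\|_2\le M^2 .
\end{equation}
Finally, there is $C_0$, depending only on $\|\omega_0\|_{L^1\cap W^{1,\infty}}$, such that
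\begin{equation}\label{Lip}
L(t):=\int_0^t\|\nabla\uE(s)\|_\infty\,ds\le e^{C_0t}\qquad\text{for all }t\ge0 .
\end{equation}
This is the estimate behind the double exponential bound on $\|\nabla\omega\|_\infty$; see \cite{Yudovich,KS}.

We now define the corrected velocity. Fix $\phi\in C_c^\infty((-2,2)^2)$ with $0\le\phi\le1$ and $\phi=1$ near $[-1,1]^2$. Let $\psi=\frac1{2\pi}\ln|\cdot|*\omega$, so that $\uE=\nabla^\perp\psi$, and set
\begin{equation}\label{def v}
v:=\uE-\sum_k\nabla^\perp(\phi_k\psi_k),\qquad
\phi_k(x):=\phi\Big(\frac{x-z_k}\ep\Big),\qquad
\psi_k:=\psi-\langle\psi\rangle_k .
\end{equation}
The error it leaves in the Euler equations is
\[
F:=\pa_tv+(v\cdot\nabla)v+\nabla\pE .
\]

\begin{proposition}\label{prop:v}
The field $v$ is smooth and divergence free, and it vanishes near every obstacle. Outside $S$ we have $v=\uE$ and $F=0$. At all times,
\begin{gather}
|v|\le CM,\qquad|\nabla v|\le|\nabla\uE|+CM\ep^{-1}\mathbf 1_S,\label{pointwise}\\
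\|v-\uE\|_2\le CM\ep\sqrt N,\qquad\|\nabla v\|_2\le CM\sqrt N,\qquad\|F\|_2\le CM^2\sqrt N .\label{L2}
\end{gather}
\end{proposition}

\begin{proof}
The sum in \eqref{def v} is smooth, divergence free and compactly supported in $S$. On $Q_k$,
\begin{equation}\label{local}
v=(1-\phi_k)\,\uE-\psi_k\nabla^\perp\phi_k ,
\end{equation}
which vanishes near $\K_k$. This proves the qualitative statements.

Since $|\nabla\psi_k|=|\uE|\le M$ and $\psi_k$ has mean zero on $Q_k$, we have $|\psi_k|\le CM\ep$ there. Also $|\nabla\phi_k|\le C\ep^{-1}$ and $|\nabla^2\phi_k|\le C\ep^{-2}$. Inserting these bounds in \eqref{local} and in its gradient gives \eqref{pointwise}. The first two bounds in \eqref{L2} follow, by \eqref{Eulerbounds}, $|S|\le16N\ep^2$ and $N\ge1$.

Next, differentiate \eqref{local} in time. The function $\pa_t\psi_k$ has mean zero on $Q_k$, and $|\nabla\pa_t\psi_k|=|\pa_t\uE|$. So \eqref{PW} gives $\|\pa_tv\|_{L^2(Q_k)}\le C\|\pa_t\uE\|_{L^2(Q_k)}$ for each $k$, and hence $\|\pa_tv\|_2\le CM^2$. Consequently
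\[
\|F\|_2\le\|\pa_tv\|_2+\|v\|_\infty\|\nabla v\|_2+\|\nabla\pE\|_2\le CM^2\sqrt N .\qedhere
\]
\end{proof}

\section{Convergence of the initial velocity}\label{sec:initial}

The same field $v$ controls the initial error.

\begin{proposition}\label{prop:initial}
If $\omega_0$ is supported in $\Omega^\ep$, then $u_0^\ep$ is admissible and
\[
\|u_0^\ep-u_0\|_{L^2(\Omega^\ep)}\le\|v(0)-u_0\|_{L^2(\Omega^\ep)}\le CM\ep\sqrt N .
\]
\end{proposition}

\begin{proof}
Take the orthogonal Helmholtz decomposition $u_0-v(0)=w-\nabla q$ in $L^2(\Omega^\ep)$, with $w\in H$, and consider the field
\[
v(0)+w=u_0+\nabla q .
\]
The left-hand side shows that it is divergence free and tangent to the boundary. The right-hand side shows that its curl is $\omega_0$, and that its circulation around $\K_k$ is that of $u_0$, namely $\int_{\K_k}\omega_0=0$. It tends to zero at infinity: $u_0$ does, and so does $\nabla q$, by the mean value property, because it is harmonic and square integrable.

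This field therefore solves \eqref{u0eps}, and so it equals $u_0^\ep$. Thus $u_0^\ep-u_0=\nabla q$. Orthogonality gives the first inequality, and \eqref{L2} gives the second.
\end{proof}

\section{Energy estimate}\label{sec:energy}

We prove a stability estimate for all admissible data and all configurations \eqref{geometry}. It places no condition on the support of $\omega_0$.

\begin{theorem}\label{th:stability}
There are absolute constants $c,C>0$ with the following property. Assume \eqref{geometry}, and let $u$ solve \eqref{NS} with admissible initial velocity $a$. If $M\ep\le c\,\theta\nu$, then for all $t\ge0$
\begin{equation}\label{stability}
\|u(t)-\uE(t)\|_{L^2(\Omega^\ep)}\le e^{L(t)}\Big(\|a-u_0\|_{L^2(\Omega^\ep)}+CM\sqrt N\,\big(\ep+\sqrt{\nu t}\,\big)\Big).
\end{equation}
\end{theorem}

We first deduce the main result from it.

\begin{proof}[Proof of Theorem~\ref{th:main}]
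Take $N$ and $\theta$ from \eqref{Ntheta}, and let $A=c|\K|$. Then \eqref{hyp} is the hypothesis of Theorem~\ref{th:stability}. Since $\ep\le1$, it also gives $M\ep\le M\sqrt\ep\le\sqrt{AM\nu}$. By \eqref{stability} and Proposition~\ref{prop:initial}, for $0\le t\le T$,
\[
\|\unuep(t)-\uE(t)\|_{L^2(\Omega^\ep)}\le Ce^{L(T)}\big(\sqrt{AM}+M\sqrt T\big)\frac{\sqrt\nu}{d_\ep^{(1+\mu)/2}} .
\]
By \eqref{Lip}, this is \eqref{rate}, with $B_T$ depending only on the stated quantities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stability}]
Let $W=u-v$. By \eqref{class}, \eqref{Eulerbounds} and Proposition~\ref{prop:v}, we have $W\in C([0,T];H)\cap L^2(0,T;V)$ for every $T$. Subtract the definition of $F$ from \eqref{NS}. Gradients vanish in $V'$, so in that space
\[
\pa_tW+(u\cdot\nabla)W-\nu\Delta W=-(W\cdot\nabla)v-F+\nu\Delta v .
\]
The fields $v$ and $\nabla v$ are bounded on $[0,T]\times\R^2$, and $W\in L^4((0,T)\times\Omega^\ep)$ by Ladyzhenskaya's inequality. With \eqref{L2}, this shows that $\pa_tW\in L^2(0,T;V')$, so we may test the equation with $W$ \cite[Ch.~III, Lemma~1.2]{Temam}. The transport term drops out, and for almost every $t$
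\begin{equation}\label{energy}
\frac12\frac d{dt}\|W\|_2^2+\nu\|\nabla W\|_2^2
=-\int W\cdot(W\cdot\nabla)v-\int_SF\cdot W-\nu\int\nabla v:\nabla W .
\end{equation}
Proposition~\ref{prop:v} and Lemma~\ref{lem:poincare} bound the three terms on the right:
\begin{align}
\Big|\int W\cdot(W\cdot\nabla)v\Big|
&\le\|\nabla\uE\|_\infty\|W\|_2^2+\frac{CM}\ep\|W\|_{L^2(S)}^2\notag\\
&\le\|\nabla\uE\|_\infty\|W\|_2^2+C_1\frac{M\ep}\theta\|\nabla W\|_2^2,\label{quadratic}\\
\Big|\int_SF\cdot W\Big|&\le CM\sqrt N\,\frac{M\ep}{\sqrt\theta}\,\|\nabla W\|_2,\notag\\
\Big|\nu\int\nabla v:\nabla W\Big|&\le CM\sqrt N\,\nu\,\|\nabla W\|_2,\notag
\end{align}
where $C_1\ge1$ is absolute.

Choose $c=1/(2C_1)$. The hypothesis gives $C_1M\ep/\theta\le\nu/2$, and also $M\ep/\sqrt\theta\le\nu$ because $\theta\le4$. Hence
\[
\frac12\frac d{dt}\|W\|_2^2+\frac\nu2\|\nabla W\|_2^2
\le\|\nabla\uE\|_\infty\|W\|_2^2+CM\sqrt N\,\nu\,\|\nabla W\|_2 .
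\]
The last term is at most $\frac\nu2\|\nabla W\|_2^2+CM^2N\nu$. By Gr\"onwall's lemma,
\[
\|W(t)\|_2\le e^{L(t)}\big(\|W(0)\|_2+CM\sqrt{N\nu t}\,\big).
\]
Finally, $W$ differs from $u-\uE$ by $\uE-v$, whose $L^2$ norm is at most $CM\ep\sqrt N$ by \eqref{L2}. Using this at times $0$ and $t$ gives \eqref{stability}.
\end{proof}

\begin{remark}
The weaker hypothesis \eqref{hyp} comes from \eqref{quadratic}. In \cite{LM}, the singular part of the gradient of the corrected velocity is measured in $L^2$ and paired with $\|W\|_{L^4}^2$, which costs a factor $\sqrt N$. The pointwise bound \eqref{pointwise} lets the viscosity absorb this term on each square separately. The number of obstacles then enters only through the size of the error, and their shape only through the area bound $\theta$.
\end{remark}

\end{document}
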